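\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\nn}{\underline{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Confidence intervals under partial tiered review]{Valid and efficient confidence intervals for event rates under partial tiered review}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rates of rare driving events are often estimated from candidate events that have been only partly examined by several tiers of human reviewers. The sampling weights are then estimated from small counts, and every stratum and tier adds nuisance parameters. Terres, Chen, Zhou and McLeod proposed a Gamma interval for this setting. They left open how to guarantee coverage and how to avoid excessive width. We construct an explicit, nonrandomized interval that addresses both questions. Its coverage is guaranteed in finite samples, at every confidence level, for any number of strata and tiers, and without knowledge of the sampling rates. The guarantee extends to all linear contrasts of stratum rates and to a broad class of review rules. The construction deletes at most one reviewed event from the entire data set, and it gives the exact Poisson interval when review is complete. Once the partial review samples have size logarithmic in the number of strata, its length obeys a bound that is free of that number. As mileage grows, its length attains the information bound. The Gamma interval misses this bound whenever review is partial.
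\end{abstract}

\section{Introduction}

\subsection{Rate Estimation from Partial Review}
The release of autonomous driving software depends on estimates of how often undesirable events occur. In the framework of Terres et al.\ \cite{terres}, an algorithm flags candidate events, which are divided into $H$ strata and passed through $T$ tiers of reviewers. Each tier examines a random part of its queue, rejects some events and escalates the others. A rate must be reported while the queues are still open.

An unbiased maximum likelihood estimate (MLE) of the rate is derived in \cite{terres}. A confidence interval (CI) is harder to obtain. In their simulations the Wald and bootstrap CIs under-cover badly for rare events. They therefore recommend treating the estimated weights as known and applying the Gamma method of Fay and Feuer \cite{ff}. They also note that this CI is wide, and that valid inference for rare events with many nuisance parameters is an open problem. The Gamma method has since been shown to under-cover for some configurations, even with known weights \cite{nonomiya}.

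\subsection{Requirements and Results}
A satisfactory CI should meet three requirements.
\begin{enumerate}
\item \emph{Coverage.} It should be valid however rare the event is and however little review has been done.
\item \emph{Many strata.} It should not pay a separate price for each nuisance parameter, as a union bound does.
\item \emph{Efficiency.} When events are common, it should be as short as the likelihood allows.
\end{enumerate}
Theorem \ref{thm:cover}, our main result, establishes (1) with no condition on the parameters or sample sizes. Theorem \ref{thm:length} and Corollary \ref{cor:eff} establish (2) and (3) for the same interval. To our knowledge, no earlier CI for this model was known to satisfy both (1) and (3).

The form of our test comes from Zhu and Duchi \cite{zd}. They test a bound on the mean of each observation in a sample, using a ratio of integrals of a leave-one-out product. That argument does not apply here. The target is a sum of products of unknown parameters, and removing one event changes both the weights of other events and which events get reviewed. We introduce a generating function for a review record, and a coupling that follows one extra event through all the tiers.

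Sections \ref{sec:model} and \ref{sec:est} describe the model and the point estimate. Section \ref{sec:ci} gives the interval and its properties, and Section \ref{sec:num} compares it with the Gamma CI. Section \ref{sec:disc} discusses related work and limitations. Proofs are in the appendices.

\section{Statistical Formulation}\label{sec:model}

\subsection{One stratum}
Let $e_0$ be the number of candidates. Tier $t$ reviews $n_t$ events and escalates $e_t$ of them. A \emph{record} is a sequence $x$ of integers
\[
e_0\ge n_1\ge e_1\ge\cdots\ge n_T\ge e_T\ge0 .
\]
We write $r_t=n_t-e_t$ for the number rejected at tier $t$, $u_t=e_{t-1}-n_t$ for the number still waiting there, and $a=e_T$ for the number confirmed. We allow $T=0$.

For $m$ miles of driving, let $e_0\sim\mathrm{Poisson}(m\Lambda_0)$. Independently, let $\xi_{t,1},\xi_{t,2},\dots$ be independent $\mathrm{Bernoulli}(q_t)$ \emph{labels} for each tier, where $1$ means escalation. The record is generated by
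\begin{equation}\label{eq:model}
n_t=\nu_t(e_{t-1}),\qquad e_t=\xi_{t,1}+\dots+\xi_{t,n_t},\qquad t=1,\dots,T.
\end{equation}
We call the review rule $\nu_t$ \emph{regular} if
\[
\nu_t(0)=0\quad\text{and}\quad \nu_t(e+1)-\nu_t(e)\in\{0,1\}\ \text{ for all }e.
\]
That is, one more event in the queue leads to at most one more review, and never to fewer. The rules need not be known. They may be random, provided that they are jointly independent of all candidate counts and labels.

Put $\Lambda_t=\Lambda_0q_1\cdots q_t$. The true event rate is $\Lambda_T$, and the expected number of true events is $\mu=m\Lambda_T$.

This contains the model of \cite[Algorithm 1]{terres}. There the latent classes of the candidates are i.i.d.\ given $e_0$, and events are sampled without regard to class. Hence $e_t$ is $\mathrm{Binomial}(n_t,\Lambda_t/\Lambda_{t-1})$ given the past. Their sample size is
\begin{equation}\label{eq:rule}
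n_t\sim\max\{1,\mathrm{Binomial}(e_{t-1},\pi_t)\}\quad\text{when }e_{t-1}\ge1 .
\end{equation}
Writing the binomial as a partial sum of Bernoulli variables exhibits this as a random regular rule. Plain binomial sampling, quotas $\min(e,k)$ and fixed fractions $\lceil\pi e\rceil$ are also regular.

\subsection{Multi-strata}
Strata $h=1,\dots,H$ have their own parameters and rules, and independent candidate counts and labels. For known nonzero real numbers $c_h$, the target is
\[
\psi=\sum_{h=1}^H c_h\mu_h .
\]
The choice $c_h=1/m$ gives the overall rate $\theta=\sum_h\Lambda_{hT}$. Other choices give standardized rates, or the difference between two software releases tested on independent mileage.

\section{Point estimation}\label{sec:est}
For a record $x$ define
\[
w=\prod_{t:\,u_t\ge1}\frac{e_{t-1}}{n_t},\qquad \hat\mu=aw,\qquad \nn=\min\{n_t:u_t\ge1\}.
\]
We set $\hat\mu=0$ if $a=0$, and $\nn=\infty$ if review is complete. Always $a\le\nn$. Under \eqref{eq:rule}, $\hat\mu$ is the unbiased MLE of \cite{terres}.

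\emph{Deleting} an event means removing it from every count in which it appears. When $a\ge1$, let $x^-$ be $x$ with one confirmed event deleted, so that all its entries drop by one. Our variance estimate is
\[
v=\hat\mu(x)\{\hat\mu(x)-\hat\mu(x^-)\},
\]
with $v=0$ if $a=0$. For several strata put
\[
\hat\psi=\sum_hc_h\hat\mu_h,\quad V=\sum_hc_h^2v_h,\quad V_0=\sum_hc_h^2a_hw_h^2,\quad b=\max_h|c_h|w_h .
\]
The Wald and Gamma CIs of \cite{terres} use $V_0$, which treats the weights as known. We have $V\le V_0$ by \eqref{eq:v} below.

\section{Confidence Interval}\label{sec:ci}

\subsection{The generating function of a record}
Let $\tau$ be a product of independent $\mathrm{Beta}(n_t+1,u_t)$ variables, $1\le t\le T$, where a factor equals $1$ if $u_t=0$. If events were reviewed in a random order of mileage, $\tau$ would be the fraction of the mileage that is fully resolved. Define
\begin{equation}\label{eq:g}
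g_x(s)=E\big[(1+s/\tau)^a\,\one\{\tau>-s\}\big],\qquad s\in\mathbb R .
\end{equation}
This function plays the role of an estimate of $\ee^{s\mu}$. It is an explicit piecewise polynomial. Write $(n)_j=n(n-1)\cdots(n-j+1)$, and let
\[
J=\bigcup_{t=1}^T\{n_t+1,\dots,e_{t-1}\},\qquad I=\{1,\dots,a\}\cup J .
\]
Then $g_x(s)=0$ for $s\le-1$, and
\begin{align}
g_x(s)&=\sum_{j=0}^a\frac{s^j}{j!}\,(e_0)_j\prod_{t=1}^T\frac{(e_t)_j}{(n_t)_j},&& s\ge0,\label{eq:poly}\\
g_x(-\sigma)&=1-\sum_{i\in I}\sigma^i\prod_{k\in I\setminus\{i\}}\frac{k}{k-i},&&0\le\sigma<1.\label{eq:neg}
\end{align}

Two boundary conventions are needed. Let $x^*$ be the \emph{trimmed} record, obtained by discarding all tiers after the last one that has a rejection (all tiers, if there is no rejection). Put
\[
g_x^+=g_{x^*},\qquad g_x^-=\begin{cases}g_x&\text{if }a\ge1,\\ 1&\text{if }a=0.\end{cases}
\]
Both equal $g_x$ when the last tier has confirmed one event and rejected another.

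\subsection{Construction and coverage}
The interval is defined in Algorithm \ref{alg:ci}. For a rate, the upper limit allows for the deletion of one rejected event, and the lower limit for the deletion of one confirmed event.

\begin{algorithm}[ht]
\caption{Confidence limits for $\psi$}\label{alg:ci}
Input: records $x_1,\dots,x_H$, coefficients $c_1,\dots,c_H$, and $\alpha\in(0,1)$.
\begin{enumerate}
\item Put $f_h=g^+_{x_h}$ if $c_h>0$, and $f_h=g^-_{x_h}$ if $c_h<0$.
\item Let $\cG$ consist of $G(s)=\prod_hf_h(c_hs)$ and of all products obtained from it by replacing \emph{one} factor as follows.
\begin{itemize}
\item If $c_h>0$, replace $f_h$ by $g_y$, where $y$ is $x_h^*$ with one rejected event deleted.
\item If $c_h<0$ and $a_h\ge1$, replace $f_h$ by $g_{x_h^-}$.
\end{itemize}
\item For real $z$, let
\[
p(z)=\max_{G\in\cG}\ \frac{\int_0^\infty \ee^{-zs}G(s)\,ds}{\int_{-\infty}^\infty \ee^{-zs}G(s)\,ds},
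\]
where a ratio with infinite numerator equals $1$.
\item Output $U=\sup\{z:p(z)\ge\alpha\}$. Output as $L$ the negative of the upper limit computed with coefficients $-c_1,\dots,-c_H$.
\end{enumerate}
\end{algorithm}

The set $\cG$ has at most $1+H\max(T,1)$ members. The integrals are elementary and $p$ is nonincreasing, so each limit can be found by bisection.

\begin{thm}\label{thm:cover}
Under \eqref{eq:model} with regular review rules, for all $H\ge1$, $T\ge0$, all parameter values, all coefficients and all $\alpha\in(0,1)$,
\[
P(U<\psi)\le\alpha\qquad\text{and}\qquad P(L>\psi)\le\alpha .
\]
In particular, $[L,U]$ has coverage at least $1-2\alpha$.
\end{thm}

Progress of the review changes only the rules. The theorem therefore applies at any snapshot chosen independently of the candidate counts and labels.

\subsection{Special cases}
Suppose that review is complete and all $c_h$ equal $c>0$. With $N=\sum_ha_h$, every member of $\cG$ is $(1+cs)^N\one\{cs>-1\}$, so $p(z)=P\{\mathrm{Gamma}(N+1)>z/c\}$. The lower limit uses $\mathrm{Gamma}(N)$ in the same way. We recover Garwood's exact Poisson interval \cite{garwood}, whatever the number of strata. Thus the constant $\alpha$ in Theorem \ref{thm:cover} cannot be lowered.

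For $T=0$ we obtain a valid interval for a weighted sum of Poisson means, which is the problem of \cite{ff}.

Finally, all the functions $g_y$ are at least $1$ for $s\ge0$ and at most $1$ for $s\le0$. It follows that adding a stratum with a positive coefficient never lowers $L$ or $U$. This is the monotonicity advocated by Chen et al.\ \cite{chen}.

\subsection{Length}
The next theorem is a deterministic statement about the data. It allows most strata to contain no confirmed event. Let $z_\alpha$ be the $1-\alpha$ quantile of the standard normal distribution $\Phi$.

\begin{thm}\label{thm:length}
Suppose that $\nn_h\ge3+\log H$ for every $h$.
\begin{enumerate}
\item With $\ell=\log(1/\alpha)$,
\[
\max(U-\hat\psi,\ \hat\psi-L)\le\tfrac32b+\max\big(3\sqrt{\ell V_0},\ 24\,\ell b\big).
\]
\item Fix $\alpha$. Consider any sequence of such data sets, with $H$, $T$ and the $c_h$ free to vary, along which $b/\sqrt V\to0$ and $V_0/V$ is bounded. Then
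\[
U=\hat\psi+\{z_\alpha+o(1)\}\sqrt V,\qquad L=\hat\psi-\{z_\alpha+o(1)\}\sqrt V .
\]
\end{enumerate}
\end{thm}

For example, if no event has been confirmed, $U$ is at most a constant multiple of the largest weight, however many strata there are.

\begin{cor}\label{cor:eff}
Take the rule \eqref{eq:rule} and $c_h=1/m$. Fix $H$, $T$ and parameters with $\Lambda_{hT}>0$ and $\pi_{ht}>0$. Put $\Pi_{ht}=\pi_{h1}\cdots\pi_{ht}$ and
\[
\omega^2=\sum_h\Lambda_{hT}^2\Big\{\frac1{\Lambda_{h0}}+\sum_{t=1}^T\frac1{\Pi_{ht}}\Big(\frac1{\Lambda_{ht}}-\frac1{\Lambda_{h(t-1)}}\Big)\Big\},\qquad
\omega_0^2=\sum_h\frac{\Lambda_{hT}}{\Pi_{hT}} .
\]
As $m\to\infty$, the following hold.
\begin{enumerate}
\item The MLE $\hat\theta=\hat\psi$ satisfies $\sqrt m(\hat\theta-\theta)\Rightarrow\mathcal N(0,\omega^2)$, and $\omega^2$ is the information bound for $\theta$.
\item The limits $L,U$ equal $\hat\theta\mp z_\alpha\omega/\sqrt m+o_P(m^{-1/2})$. Each one-sided error probability tends to $\alpha$.
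\item The Gamma CI has the same expansion with $\omega_0$ in place of $\omega$. If some $\pi_{ht}<1$, then $\omega<\omega_0$.
\end{enumerate}
\end{cor}

The asymptotic variance is given as $\omega_0^2$ in \cite[Theorem 3]{terres}, and part (1) corrects this. The value $\omega_0^2$ belongs to the estimate that uses the true sampling rates. The error in the estimated rates is of the same order, and it reduces the variance. This effect of estimated weights is familiar in missing data problems \cite{rrz}.

\section{Numerical Comparison}\label{sec:num}
Table \ref{tab} evaluates Corollary \ref{cor:eff} at the common-event parameters of \cite[Section 6.2]{terres}, with Tier-1 sampling rate $0.1$. These are large-mileage limits and not simulation results.

\begin{table}[ht]
\caption{Contributions of the five strata to the two variances.}\label{tab}
\begin{tabular}{|c||c|c|c|c|c||c|}
\hline
Stratum&1&2&3&4&5&Total\\\hline\hline
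$\omega^2$&153.1&145.4&66.7&101.2&125.8&592.2\\\hline
$\omega_0^2$&378.9&173.6&73.6&127.6&168.4&922.1\\\hline
\end{tabular}
\end{table}

Here $\omega/\omega_0\approx0.80$. In the limit our interval is $20\%$ shorter, and a nominal $90\%$ Gamma CI has coverage of about $96\%$. The gain can be much larger. For $H=T=1$ we have $\omega^2/\omega_0^2=1-q_1+q_1\pi_1$, which is near zero when the detector is precise and little has been reviewed.

\section{Summary and Discussion}\label{sec:disc}
Under partial tiered review, guaranteed coverage has no first-order cost in length. One interval serves for rare and common events, so the analyst need not decide in advance which case applies.

Some questions remain. The guarantee holds at each snapshot, and not simultaneously over all snapshots. It does not cover review times that depend on the labels, or rules under which the counts in one stratum affect the review of another. When $\nn_h<3+\log H$, coverage still holds but we give no bound on length. We do not claim to be shorter than the Gamma CI for every data set, and the constants in Theorem \ref{thm:length}(1) are crude.

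The closest earlier results concern means of observations with known weights. Vlassis and Thomas \cite{vt} proved Gaffke's conjecture, and the resulting interval for a bounded mean is efficient \cite{ming}. The ratio of integrals in Algorithm \ref{alg:ci} follows \cite{zd}, as does the device of using one integral on the rejection region and the other off it; see also \cite{loo}. Our case $T=0$ is a Poisson analogue of that work, and the contribution here is the treatment of partial review. The exponential bootstrap of \cite{chen} is derived from a fiducial argument. Melding \cite{fpb} combines exact intervals for the components of a parameter. Applied to a sum of rates it adds a pseudo-event to every stratum, so that with no observed events its upper limit grows linearly in $H$.

\section{Appendix: proof of Theorem \ref{thm:cover}}
We first represent $g_x$ by a replay of the review. We then prove an inequality for a single stratum, and finally sum it over the strata. By conditioning, we may assume that the rules are deterministic.

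\subsection{Replaying a record}
Given $x$, let \emph{list $t$} consist of $e_t$ ones and $r_t$ zeros in uniformly random order. Continue each list indefinitely with a \emph{filler} $\varepsilon\in\{0,1\}$. Give the $e_0$ candidates independent uniform times in $(0,1)$, and process them one at a time in order. A candidate at tier $t$ reads the next unread entry of list $t$. It leaves on reading $0$ and moves on after reading $1$. It is \emph{confirmed} if it passes tier $T$.

Let $Q_x^\varepsilon(\sigma)$ be the probability that no candidate is confirmed by time $\sigma$, except that we set $Q^1_x(\sigma)=0$ for $\sigma\ge1$. Let $\rho^\varepsilon_{tj}$ be the probability that the first $j$ entries of list $t$ are all $1$.

Once list $t$ is exhausted, all later lists are exhausted too, because $n_{t+1}\le e_t$. Hence
\begin{equation}\label{eq:filler}
\text{with filler $1$, a candidate that reads a filler is confirmed.}
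\end{equation}

If $r_t\ge1$, let $x^{[t]}$ be $x$ with one tier-$t$ rejected event deleted. Let $g_x^{[t]}$ be the corresponding replacement in Algorithm \ref{alg:ci}, namely $g_y$ with $y=(x^*)^{[t]}$.

For records, write $x\le y$ if $e_t(x)\le e_t(y)$ for $0\le t\le T$ and $r_t(x)\ge r_t(y)$ for $1\le t\le T$. For nonnegative functions, write $f\preceq \tilde f$ if $f\le \tilde f$ on $[0,\infty)$ and $f\ge \tilde f$ on $(-\infty,0]$. The relation $\preceq$ is preserved by products, and reversed by the substitution $s\mapsto-s$.

\begin{lem}\label{lem:replay}
\begin{enumerate}
\item For $\sigma\ge0$,
\[
g_x(-\sigma)=g_x^+(-\sigma)=Q^1_x(\sigma),\quad g^-_x(-\sigma)=Q_x^0(\sigma),\quad g_x^{[t]}(-\sigma)=Q^1_{x^{[t]}}(\sigma).
\]
\item For $s\ge0$, each of these functions has the form $\sum_j(s^j/j!)(e_0)_j\prod_l\rho_{lj}$. For $g_x$ and $g_x^-$ all fillers are $0$. For $g_x^+$ all fillers are $1$. For $g_x^{[t]}$ the record is $x^{[t]}$, with filler $0$ in tier $t$ and $1$ elsewhere.
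\item If $x\le y$, then $g_x\preceq g_y$ and $g_x^\pm\preceq g_y^\pm$. Moreover $g_x^{[t]}\preceq g_y^{[t]}$ if $r_t(x)=r_t(y)\ge1$, and $g_x^{[t]}\preceq g_y^+$ if $r_t(x)>r_t(y)$.
\item $g_x$ is nondecreasing and log-concave. If $a\ge1$, it is Lipschitz on bounded sets and $g_x'=\hat\mu\,g_{x^-}$ almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\tau_0=1$. Let $\tau_t$ be the first time at which a filler is read in one of the tiers $1,\dots,t$, or $1$ if this never happens. Suppose that, given $\tau_0,\dots,\tau_{t-1}$, the $e_{t-1}$ candidates reaching tier $t$ on real labels have independent uniform times in $(0,\tau_{t-1})$. If $u_t\ge1$, then $\tau_t$ is the $(n_t+1)$st of these times, and otherwise $\tau_t=\tau_{t-1}$. So $\tau_t/\tau_{t-1}\sim\mathrm{Beta}(n_t+1,u_t)$, and the $e_t$ escalated candidates are uniform in $(0,\tau_t)$.

By induction, $\tau_T$ has the law of $\tau$, and $a$ candidates with uniform times in $(0,\tau_T)$ are confirmed on real labels. With filler $0$ there are no other confirmations. With filler $1$ the next one occurs at $\tau_T$, if $\tau_T<1$, by \eqref{eq:filler}. This gives the formulas for $g_x$ and $g_x^-$. Trimming removes only lists of ones and so does not change $Q^1$, which gives the other two.

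A $\mathrm{Beta}(n+1,u)$ variable has the law of $\exp(-\sum_{i=n+1}^{n+u}E_i/i)$, with $E_i$ independent standard exponentials. So $g_x(-\sigma)$ is the probability that $\sum_{i\in I}E_i/i<-\log\sigma$, which is \eqref{eq:neg}.

(2) For $j\le a$ we have $E\tau^{-j}=\prod_t(e_{t-1})_j/(n_t)_j$. This gives \eqref{eq:poly}, which is the claim for $g_x$ and $g_x^-$. Let $t^*$ be the last tier of $x^*$. In the series claimed for $g^+_x$ and $g_x^{[t]}$, the tiers after $t^*$ contribute the factor $1$, and the terms with $j>e_{t^*}$ vanish. For $j\le e_{t^*}$, no filler is read in tiers $1,\dots,t^*$. So these series are \eqref{eq:poly} for $x^*$ and $(x^*)^{[t]}$.

(3) Inserting a $1$ into a list, or removing a $0$, cannot decrease the number of ones among its first $j$ entries, for any $j$ and either filler. These changes, and the addition of a candidate, therefore cannot decrease the coefficients in (2) or increase $Q^\varepsilon$. This proves all claims except the last. For that one, $x^{[t]}\le y$, and so $g_x^{[t]}\preceq g^+_{x^{[t]}}\preceq g_y^+$.

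(4) Monotonicity is clear from \eqref{eq:g}. Using the joint density of $\tau_1,\dots,\tau_T$,
\[
g_x(s)\propto\int(\tau_T+s)^a\prod_t\tau_t^{r_t}\prod_{t:\,u_t\ge1}(\tau_{t-1}-\tau_t)^{u_t-1}\,d\tau .
\]
The integral is over $\max(0,-s)<\tau_T\le\dots\le\tau_1\le1$, with $\tau_t=\tau_{t-1}$ when $u_t=0$. The integrand is jointly log-concave in $(s,\tau)$, and marginals of log-concave functions are log-concave \cite{prekopa}. Finally, differentiating \eqref{eq:g} produces the factor $a/\tau$, with $E\tau^{-1}=w$. Weighting by $1/\tau$ turns each $\mathrm{Beta}(n_t+1,u_t)$ into $\mathrm{Beta}(n_t,u_t)$, as required for $x^-$.
\end{proof}

\subsection{Following one extra event}
Let $X$ be the record generated by $e_0$ and $\xi$ in \eqref{eq:model}. Let $X^+$, with counts $n_t^+,e_t^+$, be generated from $e_0+1$ candidates after a label $1$ is placed at the front of every sequence $\xi_t$. Put $n_t'=\max(n_t^+-1,0)$, the number of original labels that $X^+$ uses in tier $t$.

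By regularity and induction on $t$, both $n_t^+-n_t$ and $e_t^+-e_t$ lie in $\{0,1\}$. In each tier exactly one of the following holds:
\begin{itemize}
\item[(i)] the counts $(n_t,e_t)$ are unchanged;
\item[(ii)] a label $1$ is added, and $n_t'=n_t$;
\item[(iii)] the last label $\xi_{t,n_t}$ is $0$ and is replaced by $1$, and $n_t'=n_t-1$.
\end{itemize}
For $0\le t\le T$, let $X_t$ have $e_0+1$ candidates, tiers $1,\dots,t$ as in $X^+$, and later tiers as in $X$. These are records, and
\begin{equation}\label{eq:chain}
X_{-1}:=X\le X_0\le X_1\le\dots\le X_T=X^+ .
\end{equation}

Let $Y_t$ have $e_0$ candidates, the first $n_l'$ labels of $\xi_l$ in tiers $l\le t$, and the first $n_l$ labels in tiers $l>t$. Thus $Y_0=X$. If $t\ge1$ and $n_t^+\ge1$, then $n_l^+\ge1$ for all $l\le t$. From this we read off three facts:
\begin{itemize}
\item in case (ii) at tier $t$, $Y_t$ is a record and $Y_t\le X_{t-1}$;
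\item in case (iii) at tier $t$, $Y_t=(X_{t-1})^{[t]}$;
\item if $X^+$ has a confirmed event, then $Y_T=(X^+)^-$.
\end{itemize}

Let $\cF_t$ be generated by the counts of $X$ and $Y_t$. It determines $X_{-1},\dots,X_t$. These counts are unchanged by permuting the labels within the lists of $Y_t$. So, given $\cF_t$, those lists are independent and in uniformly random order. The same is true of the lists of $X$ given $X$. All replays below use the labels in their original order.

\subsection{An inequality for one stratum}
Fix $c\ne0$, $S>0$, and a locally bounded measurable function $F\ge0$. For $f\ge0$ put
\[
\cA[f]=(1-\alpha)\int_0^\infty F(s)f(cs)\,ds,\qquad
\cB[f]=\alpha\int_{-S}^0F(s)f(cs)\,ds .
\]
Given a set $R$ of records, let $\chi_x=\cA$ for $x\in R$ and $\chi_x=\cB$ for $x\notin R$.

\begin{prop}\label{prop:key}
\begin{enumerate}
\item Let $c>0$. Suppose that $R$ is a lower set for $\le$, and that $\cA[f]\le\cB[f]$ for $f=g_x^+$ and every $f=g_x^{[t]}$ with $x\in R$. Then
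\[
E\chi_X[(g^+_X)']\ge\mu\,E\chi_X[g^+_X].
\]
\item Let $c<0$. Suppose that $R$ is an upper set, and that $\cA[g_{x^-}]\le\cB[g_{x^-}]$ for all $x\in R$ with $a\ge1$. Then
\[
E\chi_X[(g^-_X)']\le\mu\,E\chi_X[g^-_X].
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use repeatedly the Poisson identity $E[e_0\varphi(e_0)]=m\Lambda_0E\varphi(e_0+1)$.

\emph{Part (1).} Let $C_t=\{X_{t-1}\in R,\ X_t\notin R\}$ for $0\le t\le T$. By \eqref{eq:chain}, these events partition $\{X\in R,\ X^+\notin R\}$. On $C_t$ with $t\ge1$, case (ii) or (iii) holds at tier $t$. Define on $C_t$
\[
\phi_t=\begin{cases}g^+_{Y_t}&\text{if $t=0$ or case (ii) holds},\\ g^{[t]}_{X_{t-1}}&\text{if case (iii) holds}.\end{cases}
\]
In the first case $Y_t\le X_{t-1}\in R$, so $Y_t\in R$. The hypothesis therefore gives, in both cases,
\begin{equation}\label{eq:flux}
\cA[\phi_t]\le\cB[\phi_t]\quad\text{on }C_t .
\end{equation}
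We shall prove that
\begin{align}
E[(g_X^+)'(s);X\in R]&\ge\mu E[g_X^+(s);X\in R]-\mu\sum_tE[\phi_t(s);C_t],&&s>0,\label{eq:pos}\\
E[(g_X^+)'(s);X\notin R]&\ge\mu E[g_X^+(s);X\notin R]+\mu\sum_tE[\phi_t(s);C_t],&&s<0.\label{eq:minus}
\end{align}
Applying $\cA$ to \eqref{eq:pos} and $\cB$ to \eqref{eq:minus}, and adding, then proves (1). Indeed, the terms in $\phi_t$ have a nonnegative total by \eqref{eq:flux}. They are finite because $\cB[\phi_t]\le\alpha\int_{-S}^0F$.

\emph{Proof of \eqref{eq:pos}.} Let $Z_j$ be $(e_0)_j$ times the indicator that the first $\min(j,n_l)$ labels of every $\xi_l$ are $1$. By Lemma \ref{lem:replay}(2), the coefficients of $s^j/j!$ in $g_X^+$ and $(g_X^+)'$ are $E[Z_j\mid X]$ and $E[Z_{j+1}\mid X]$.

Restrict to the event that $\xi_{l,1}=1$ for all $l$, which has probability $\prod_lq_l$, and apply the Poisson identity. The record becomes $X^+$. The condition on the labels becomes that the first $\min(j,n_l')$ original labels are $1$. Since $n_l'\le n_l$,
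\[
E[Z_{j+1};X\in R]\ge\mu E[Z_j;X^+\in R]=\mu E[Z_j;X\in R]-\mu\sum_tE[Z_j;C_t].
\]
If $Z_j\ne0$, every list of $Y_t$, continued with filler $1$, begins with $j$ ones. If case (iii) holds at tier $t$, then $Z_j\neq0$ also forces $j\le n_t'$, so the filler in that tier may be taken to be $0$. Hence, on $C_t$, $E[Z_j\mid\cF_t]$ is at most the coefficient of $s^j/j!$ in $\phi_t$. Summing over $j$ gives \eqref{eq:pos}.

\emph{Proof of \eqref{eq:minus}.} All terms vanish for $s<-1$, so let $s=-\sigma$ with $0<\sigma<1$. Let $\beta_j(x)$ be the probability that none of the first $j$ candidates is confirmed in a replay with filler $1$. Then $Q_x^1(\sigma)=\sum_j\binom{e_0}{j}\sigma^j(1-\sigma)^{e_0-j}\beta_j(x)$, and so
\[
(g_x^+)'(-\sigma)=e_0\sum_j\binom{e_0-1}{j}\sigma^j(1-\sigma)^{e_0-1-j}\{\beta_j(x)-\beta_{j+1}(x)\}.
\]
Given $e_0$, draw $j_0\sim\mathrm{Binomial}(e_0,\sigma)$ independently of the labels, and put $j_l=\sum_{i\le j_{l-1}}\xi_{l,i}$. By the Poisson identity, the left side of \eqref{eq:minus} is $m\Lambda_0$ times the probability of the following event: the record generated from $e_0+1$ candidates is outside $R$, and candidate $j_0+1$ is the first one confirmed in its replay.

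Restrict to the event that $\xi_{l,j_{l-1}+1}=1$ for all $l$. The index $j_{l-1}$ is independent of $\xi_l$, so this event has probability $\prod_lq_l$. Conditioning on it amounts to inserting a $1$ after position $j_{l-1}$ in each sequence. Let $\tilde X$ be the record generated from $e_0+1$ candidates after these insertions. Define
\[
K_t=\{j_T=0,\text{ and }j_{l-1}\le\text{length of list $l$ of $Y_t$, for all }l\}\subset K_0 .
\]
By \eqref{eq:filler} and Lemma \ref{lem:replay}(1), $P(K_0\mid X)=g_X^+(-\sigma)$, and $P(K_t\mid\cF_t)=\phi_t(-\sigma)$ on $C_t$.

On $K_0$, each insertion is at a position at most $n_l+1$. By induction as before, each tier of $\tilde X$ is the corresponding tier of $X$, either unchanged, or with a $1$ added, or with its last label replaced by $1$. So $\tilde X\ge X_0$. In the replay of $\tilde X$, the first $j_0$ candidates read the same labels as before and are not confirmed. Candidate $j_0+1$ reads only inserted ones or fillers, and is confirmed. The left side of \eqref{eq:minus} is thus at least $\mu P(\tilde X\notin R,\ K_0)$.

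On $K_t$, the insertions in tiers $l\le t$ are at positions at most $n_l'+1$. By induction, these tiers of $\tilde X$ have the same counts as those of $X^+$, so $\tilde X\ge X_t$. Since $R$ is a lower set, $\{\tilde X\notin R\}\cap K_0$ contains the disjoint events $\{X\notin R\}\cap K_0$ and $C_t\cap K_t$, $0\le t\le T$. This proves \eqref{eq:minus}.

\emph{Part (2).} By Lemma \ref{lem:replay}(4), $(g_x^-)'=\hat\mu\,g_{x^-}$ if $a\ge1$, and it is zero otherwise. Also, $\hat\mu(X)$ is the conditional expectation given $X$ of $e_0\prod_l\one\{n_l\ge1,\ \xi_{l,1}=1\}$. Let $D$ be the event that $X^+$ has a confirmed event. The Poisson identity gives
\[
E\chi_X[(g_X^-)']=\mu E\big[\chi_{X^+}[g_{Y_T}];D\big]\le\mu E\big[\chi_X[g_{Y_T}];D\big].
\]
For the inequality, note that $X\le X^+$. So $\chi_{X^+}$ and $\chi_X$ differ only when $X^+\in R$ and $X\notin R$, and then the hypothesis applies to $Y_T=(X^+)^-$.

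It remains to check that $E[g_{Y_T}(s)\one_D\mid X]\le g_X^-(s)$ for every $s$. The lists of $Y_T$ are initial segments of those of $X$. For $s\ge0$, use Lemma \ref{lem:replay}(2): if a list of $Y_T$ begins with $j$ real ones, so does the list of $X$. For $s=-\sigma$, use Lemma \ref{lem:replay}(1): if the replay of $Y_T$ with filler $1$ confirms nobody by time $\sigma$, it reads no filler, and so the replay of $X$ confirms nobody either. Taking conditional expectations, first given $\cF_T$ and then given $X$, completes the proof.
\end{proof}

\subsection{Combining the strata}
It suffices to show that $P\{p(\psi)<\alpha\}\le\alpha$. Indeed, $U<\psi$ implies $p(\psi)<\alpha$, and the claim for $L$ follows by changing signs.

For finite $S>0$, let $R_S$ be the set of data for which
\begin{equation}\label{eq:R}
(1-\alpha)\int_0^\infty\ee^{-\psi s}G(s)\,ds<\alpha\int_{-S}^0\ee^{-\psi s}G(s)\,ds\quad\text{for all }G\in\cG .
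\end{equation}
As $S\to\infty$, these sets increase to $\{p(\psi)<\alpha\}$. We show that $P(R_S)\le\alpha$.

Fix all records except the $h$th, and let $R$ be the resulting section of $R_S$. The inequality in \eqref{eq:R} is preserved when $G$ decreases in the order $\preceq$. Suppose that $c_h>0$ and $x\le y$. By Lemma \ref{lem:replay}(3), every member of $\cG$ built from $x$ is $\preceq$ some member built from $y$. So $R$ is a lower set.

Suppose instead that $c_h<0$ and $x\ge y$. Then $g_x^-\succeq g_y^-$. If both records have a confirmed event, then $g_{x^-}\succeq g_{y^-}$. If only $x$ has one, then $g_{x^-}\succeq1=g_y^-$. The negative coefficient reverses these relations, so $R$ is an upper set.

The remaining hypotheses of Proposition \ref{prop:key} are instances of \eqref{eq:R}, with $c=c_h$ and
\[
F(s)=F_h(s):=\ee^{-\psi s}\prod_{k\ne h}f_k(c_ks).
\]

Now let $M(s)=\ee^{-\psi s}\prod_hf_h(c_hs)$. Let $\mathcal I$ denote the functional $(1-\alpha)\int_0^\infty$ on $R_S$ and $\alpha\int_{-S}^0$ off $R_S$. By \eqref{eq:R}, $\mathcal I[M]\le\alpha\int_{-S}^0M$ in both cases. This has finite mean, since $f_h(s)\le(1+|s|)^{e_{h0}}$.

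The function $M$ is log-concave, with $M(0)=1$. It is locally absolutely continuous on $[0,\infty)$ and in the interior of its support. On $R_S$ it is integrable over $[0,\infty)$, so it tends to zero and $\mathcal I[M']=-(1-\alpha)$. Off $R_S$ we have $\mathcal I[M']\le\alpha$. Therefore
\begin{equation}\label{eq:up}
E\,\mathcal I[M']\le-(1-\alpha)P(R_S)+\alpha\{1-P(R_S)\}=\alpha-P(R_S).
\end{equation}

On the other hand, $\psi=\sum_hc_h\mu_h$, so the product rule gives
\[
\mathcal I[M']=\sum_hc_h\big\{\mathcal I[F_h\,f_h'(c_h\,\cdot)]-\mu_h\,\mathcal I[M]\big\}.
\]
Every integral here is nonnegative and finite: $f_h'\le e_{h0}f_h$ on $[0,\infty)$, while $f_h'$ is bounded on $[-1,0]$ and vanishes below $-1$. Apply Proposition \ref{prop:key} conditionally on the other strata. Each summand has nonnegative expectation, whichever sign $c_h$ has. So $E\,\mathcal I[M']\ge0$, and \eqref{eq:up} gives $P(R_S)\le\alpha$. \qed

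\section{Appendix: proofs of Theorem \ref{thm:length} and Corollary \ref{cor:eff}}

\subsection{Expansion of the generating function}
Let $W=1/\tau$. As noted above, $W$ has the law of $\exp(\sum_{i\in J}E_i/i)$, and every $i\in J$ exceeds $\nn\ge a$. We have $EW=w$. By \eqref{eq:poly}, $\hat\mu(x)\hat\mu(x^-)=a(a-1)EW^2$, and so
\begin{equation}\label{eq:v}
v=aw^2-a(a-1)\operatorname{var}W .
\end{equation}
Terms with exponent $\nn=\infty$ are read as zero below; in that case $W=1$.

\begin{lem}\label{lem:expand}
Let $\nn\ge2$.
\begin{enumerate}
\item $EW^j\le(\ee w)^j$ for integers $0\le j\le\nn$.
\item Along any sequence of records and real numbers $s$ with $sw\to0$ and $as^2w^2$ bounded,
\[
\log g_x(s)=s\hat\mu-\tfrac12s^2v+o(as^2w^2)+O\big((2\ee|s|w)^{\nn}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $EW^j/w^j=\prod_{i\in J}(1-1/i)^j/(1-j/i)$, and each factor is at least $1$. The product over all $i>\nn$ telescopes to $\nn^j/(\nn)_j\le j^j/j!\le\ee^j$.

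(2) Let $\bar g(s)=E(1+sW)^a$. We first prove the expansion for $\bar g$, without the last term. This is trivial for $a=0$, so let $a\ge1$. With $\tilde s=s/(1+sw)$ and $\Delta=W-w$,
\begin{equation}\label{eq:series}
\bar g(s)=(1+sw)^a\sum_{j=0}^a\binom aj\tilde s^{\,j}E\Delta^j .
\end{equation}

Let $\zeta=\log(W/w)$. It is the sum of $\sum_{i\in J}(E_i-1)/i$ and a constant of size at most $1/a$. The summands have scales at most $1/a$, and their total variance is at most $1/a$. Bernstein's inequality therefore gives $\|\zeta\|_j\le C\sqrt{j/a}$ for $1\le j\le a$, where $C$ denotes absolute constants. Since $|\Delta|\le(W+w)|\zeta|$, part (1) and the Cauchy--Schwarz inequality give
\[
\|\Delta\|_j\le Cw\sqrt{j/a}
\]
for $j\le a/2$. For $a/2<j\le a$ the same bound follows directly from (1). With $y=\sqrt a\,\tilde s\,w$, the $j$th term of the sum in \eqref{eq:series} is thus at most $(C|y|)^j/\sqrt{j!}$ in absolute value.

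We claim that the logarithm of this sum is $\binom a2s^2\operatorname{var}W+o(y^2)$. Passing to subsequences, we may assume that $y\to y_0$. If $y_0=0$, the claim holds because $E\Delta=0$ and the terms with $j\ge3$ total $O(|y|^3)$.

If $y_0\ne0$, then $a\to\infty$, and we may assume that $a\sum_{i\in J}i^{-2}\to\eta^2$. The summands of $\sqrt a\,\zeta$ have scales at most $a^{-1/2}$. So $\sqrt a\,\zeta$, and hence $\sqrt a\,\Delta/w$, converges in law to $\mathcal N(0,\eta^2)$. All moments converge, by the bound above. By dominated convergence the sum tends to $\exp(y_0^2\eta^2/2)$, while $\binom a2s^2\operatorname{var}W\to y_0^2\eta^2/2$. This proves the claim.

Expanding $a\log(1+sw)$ and using \eqref{eq:v} gives the expansion of $\log\bar g$. Finally, $g_x=\bar g$ on $[0,\infty)$, and for $s<0$ part (1) gives
\[
|g_x(s)-\bar g(s)|\le E[(|s|W)^a;\,|s|W\ge1]\le(\ee|s|w)^{\nn}.
\]
Since $\bar g(s)\ge\ee^{-2a|s|w}\ge2^{-\nn}$ eventually, the result follows.
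\end{proof}

\subsection{The effect of trimming and deletion}
Let $\nn\ge3$. Trimming does not increase $w$ or decrease $\nn$, and it leaves $\hat\mu$ and $v$ unchanged. To see the last point when $a\ge2$, note that the first two coefficients in Lemma \ref{lem:replay}(2) do not involve the fillers. When $a\le1$, the trimmed tiers have $n_t=a<\nn$. They are therefore completely reviewed, and $a$ and $w$ do not change.

A deletion lowers some of the indices in $J$ by one, and lowers $a$ by at most one. Denote the new statistics by primes. Since $w=\prod_{i\in J}i/(i-1)$,
\[
1\le\frac{w'}w\le\prod_{i>\nn}\Big(1+\frac1{i(i-2)}\Big)=\frac{\nn}{\nn-1}.
\]
As $a\le\nn$, it follows that
\begin{equation}\label{eq:del}
w'\le\tfrac32w,\qquad|\hat\mu'-\hat\mu|\le\tfrac32w,\qquad\nn'\ge\nn-1,\qquad|v'-v|\le Cw^2 .
\end{equation}
For the last bound, write $v=aw^2\{1-(a-1)(\varrho-1)\}$, where $\varrho=\prod_{i\in J}\{1+1/(i(i-2))\}$. Then use $\varrho-1=O(1/\nn)$ and $\varrho'-\varrho=O(1/\nn^2)$.

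\subsection{Proof of Theorem \ref{thm:length}}
By symmetry it suffices to treat $U$. Each $G\in\cG$ is a product of factors $g_y(c_hs)$, together with constant factors $1$ from strata with $a_h=0$. Each $y$ is an observed record, possibly trimmed, and at most one of them has undergone a deletion. Let primes denote the statistics of these records. By \eqref{eq:del},
\[
|\hat\psi'-\hat\psi|\le\tfrac32b,\quad b'\le\tfrac32b,\quad V_0'\le\tfrac94V_0,\quad|V'-V|\le Cb^2,\quad\nn_h'\ge2+\log H .
\]

\emph{Part (1).} Let $d=z-\hat\psi'>0$. Every factor satisfies $g_y(s)\le\ee^{s\hat\mu}$ for all real $s$. This follows from log-concavity if $a\ge1$, and is trivial if $a=0$. Hence
\[
A:=\int_0^\infty\ee^{-zs}G(s)\,ds\le1/d .
\]

Now let $|s|\le1/(12b)$, so that $|c_hs|w_h'\le1/8$. If $a_h'\ge1$, Jensen's inequality gives
\[
g_y(c_hs)\ge(1+c_hsw_h')^{a_h'}\ge\exp\big(c_hs\hat\mu_h'-c_h^2s^2a_h'w_h'^2\big).
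\]
If $a_h'=0$, Markov's inequality and Lemma \ref{lem:expand}(1) give
\[
g_y(c_hs)\ge1-(\ee/8)^{2+\log H}\ge1-\ee^{-2}/H .
\]
So $G(s)\ge\frac12\exp(s\hat\psi'-\frac94s^2V_0)$. Put $\sigma_1=\min\{1/(12b),\,2d/(9V_0)\}$. Then
\[
B:=\int_{-\infty}^0\ee^{-zs}G(s)\,ds\ge\tfrac12\int_0^{\sigma_1}\ee^{\sigma d/2}\,d\sigma=\frac{\ee^{\sigma_1d/2}-1}{d}.
\]
Thus $A/(A+B)\le\ee^{-\sigma_1d/2}$. This is below $\alpha$ once $d>\max(3\sqrt{\ell V_0},24\ell b)$, which proves (1).

\emph{Part (2).} Choose any $G\in\cG$ for each data set in the sequence. Fix real numbers $k$ and $y$, and put $z=\hat\psi+k\sqrt V$ and $s=y/\sqrt V$. Lemma \ref{lem:expand}(2) holds along every sequence, so its error terms are uniform over the strata. Their total is
\[
o(y^2V_0/V)+O\big(H\,(3\ee|y|b/\sqrt V)^{2+\log H}\big)=o(1).
\]
Therefore $\ee^{-zs}G(s)\to\exp(-ky-y^2/2)$.

These functions are log-concave in $y$. The convergence is thus locally uniform, and they are eventually dominated by a multiple of $\ee^{-|y|}$. The integrals over both half-lines converge, and we obtain $p(\hat\psi+k\sqrt V)\to1-\Phi(k)$. Since $p$ is nonincreasing, $(U-\hat\psi)/\sqrt V\to z_\alpha$. \qed

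\subsection{Proof of Corollary \ref{cor:eff}}
In each stratum, $e_0/m\to\Lambda_0$, $n_t/m\to\Lambda_{t-1}\Pi_t$ and $e_t/m\to\Lambda_t\Pi_t$ in probability. Write
\[
\log(\hat\mu/m)=\log(e_0/m)+\sum_t\log(e_t/n_t).
\]
Apply the central limit theorem to each term, conditionally on the earlier counts. After centering and scaling by $\sqrt m$, the terms are asymptotically independent and normal, with variances
\begin{equation}\label{eq:info}
\frac1{\Lambda_0}\qquad\text{and}\qquad\frac{1-q_t}{q_t\Lambda_{t-1}\Pi_t}=\frac1{\Pi_t}\Big(\frac1{\Lambda_t}-\frac1{\Lambda_{t-1}}\Big).
\end{equation}
The delta method gives the limit $\mathcal N(0,\omega^2)$.

The likelihood is a product of Poisson and binomial terms in $(\Lambda_0,q)$ and a factor involving only the $\pi_t$. The limiting information per mile for $(\log\Lambda_0,\log q_1,\dots,\log q_T)$ is therefore diagonal, with inverse entries \eqref{eq:info}. So $\omega^2$ is the information bound, whether or not the $\pi_t$ are known. This proves (1).

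Next,
\[
\frac v{\hat\mu^2}=1-\Big(1-\frac1{e_0}\Big)\prod_t\frac{1-1/e_t}{1-1/n_t}=\frac1{e_0}+\sum_t\Big(\frac1{e_t}-\frac1{n_t}\Big)+O_P(m^{-2}).
\]
Hence $mV\to\omega^2$. Also $mV_0\to\omega_0^2$, $b=O_P(1/m)$ and $\nn_h\to\infty$, all in probability. Theorem \ref{thm:length}(2) now gives (2).

The Gamma limits are quantiles of gamma laws with mean $\hat\theta+O_P(1/m)$, variance $V_0+O_P(m^{-2})$, and shape tending to infinity. This gives the expansion in (3). Finally, $\omega_0^2$ is obtained from the formula for $\omega^2$ by raising the coefficient of $1/\Lambda_{h0}$, and each coefficient $1/\Pi_{ht}$, to $1/\Pi_{hT}$. The increase is strict if some $\Pi_{hT}<1$. \qed

\end{document}
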